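\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BH}{{\mathbb H}}
\newcommand{\BK}{{\mathbb K}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\grad}{grad}

\title[Connections whose geodesics are circles]{Connections whose geodesics are circles in dimensions four, five and six}
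\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the families of circles in Euclidean space that are the geodesics of an affine connection. In dimensions two and three they all come from metrics of constant curvature, and Khovanskii asked what happens in higher dimensions. We classify them in dimensions four, five and six. In dimension four the known examples are joined by linear systems of quaternionic skew-Hermitian forms, which have continuous moduli. In dimension five nothing new occurs. In dimension six there are two new types, one of them defined by the octonions.
\end{abstract}

\maketitle

\section{Introduction}

All maps in this article are of class $C^\infty$, and straight lines count as circles. Let $U\subset\R^n$ be a connected open set. A {\em complete family of circles} on $U$ assigns to each tangent line at each point of $U$ a circle tangent to it. The assignment must be smooth, and each circle of the family must be assigned to its own nearby tangent lines. There are three natural conditions to impose on such a family.

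\begin{itemize}
\item[(R1)] For each $x\in U$, some germ of diffeomorphism at $x$ sends the members through $x$ to straight lines.
\item[(R2)] Locally, the members are the geodesics of a Riemannian metric.
\item[(R3)] Locally, a single diffeomorphism sends all members to straight lines.
\end{itemize}

We have (R3) $\Rightarrow$ (R2) $\Rightarrow$ (R1). The weakest condition (R1) says that the members are the unparametrized geodesics of a torsion-free connection (Lemma \ref{l.normal}). A complete family satisfying (R1) will be called a {\em circular geometry}. These are the pointwise rectifiable complete families of \cite{T2}. The familiar examples are the following.

\begin{definition}\label{d.known}
\begin{itemize}
\item[(1)] A {\em classical} geometry consists of the geodesics of the constant curvature metric $u^{-2}|dx|^2$, where $u=a|x|^2+\la p,x\ra+b$ is not identically zero.
\item[(2)] A {\em Hermitian} geometry on $\C^m$ consists of the solutions of
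$$x''=-\frac{du(ix')}{u}\,ix',$$
where $u\neq0$ is a real polynomial of degree at most two whose quadratic part is Hermitian. For $u=1\pm|x|^2$ these are the geodesics of the complex projective and complex hyperbolic spaces.
\item[(3)] A {\em Hopf} geometry on the quaternions $\BH$ consists of the images of straight lines under the birational map $y\mapsto(1+T(y))^{-1}y$, where $T:\BH\to\im\BH$ is real-linear.
\end{itemize}
\end{definition}

The subject began with a problem in nomography. By the work of Khovanskii \cite{Kh} for $n=2$ and of Izadi \cite{Iz} for $n=3$, only classical geometries exist in these dimensions. Timorin found that this fails for $n=4$. In that dimension he described the circles through one point \cite{T1}, the K\"ahler metrics on domains of $\C^2$ satisfying (R2) \cite{T2}, and the analytic maps in (R3), which give classical and Hopf geometries \cite{T3}. In \cite{T2} he also announced the classification under (R1) when the rectifying maps have holomorphic 2-jets. Condition (R1) at a single point is related in \cite{T4} to quadratic maps between spheres. The extension of the results of \cite{Kh} and \cite{Iz} to higher dimensions is a problem of Khovanskii, recorded in Section 3.2 of \cite{Iz}. We take it in the following form, which assumes neither a metric nor a complex structure.

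\begin{question}\label{q}
What are the circular geometries in dimension $n\geq4$?
\end{question}

The list in Definition \ref{d.known} turns out to be incomplete already for $n=4$. In the plane, a classical geometry is a linear system of circles. A circle in $\R^4$ has codimension three, but it is cut out by one quaternionic equation, so linear systems still make sense.

\begin{definition}\label{d.linear}
Let $\sP$ be the 10-dimensional real vector space of the functions
$$f:\BH\to\im\BH,\qquad f(y)=\bar ypy+\bar yq-\bar qy+r,$$
where $p,r\in\im\BH$ and $q\in\BH$. For $x\in\BH$, let $\sN_x\subset\sP$ be the 3-dimensional space of the functions $\overline{(y-x)}\,p\,(y-x)$. Let $L\subset\sP$ be a 7-dimensional subspace such that $L\cap\sN_x=0$ for some $x$. The zero sets of the elements of $L$ form a circular geometry on the set of such $x$ (Lemma \ref{l.models}). We call it a {\em linear} geometry.
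\end{definition}

We use the name of a type for every geometry which, after a M\"obius transformation, agrees with a model of that type wherever both are defined. M\"obius transformations may reverse orientation. Our main result answers Question \ref{q} for $n=4$.

\begin{theorem}\label{t.four}
A circular geometry on a connected open subset of $\R^4$ is classical, Hermitian, Hopf or linear.
\end{theorem}

The linear geometries depend on 21 parameters, and a general one belongs to none of the other types. Up to M\"obius transformations they have at least six moduli (Remark \ref{r.moduli}). To continue to dimension six we need two more models.

\begin{definition}\label{d.six}
\begin{itemize}
\item[(1)] Let $\times$ be the octonionic cross product on $\R^7$ and let $D$ be the Levi-Civita connection of the unit sphere $S^6$, which we identify with $\R^6\cup\{\infty\}$. For a nonzero $(p,s)\in\R^7\oplus\R$, an {\em octonionic} geometry consists of the solutions of
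$$D_{x'}x'=\frac{\la p,x\times x'\ra}{s-\la p,x\ra}\;x\times x'.$$
\item[(2)] The {\em exceptional} geometry on $\{z\in\C^3,\ z_1\neq0\}$ consists of the solutions of
$$\bar z_1z_1''=-|z_2'|^2-|z_3'|^2,\qquad \bar z_1z_2''=\bar z_1'z_2',\qquad \bar z_1z_3''=\bar z_1'z_3'.$$
\end{itemize}
Both are circular geometries (Lemma \ref{l.models6}).
\end{definition}

\begin{theorem}\label{t.six}
A circular geometry on a connected open subset of $\R^5$ is classical. A circular geometry on a connected open subset of $\R^6$ is classical, Hermitian, octonionic or exceptional.
\end{theorem}

We do not answer Question \ref{q} for $n\geq7$. Our description of the circles through one point relies on special features of quadrics of small dimension.

That description is the first step of the proofs and is given in Section \ref{s.point}. In the nonclassical cases it leads to first integrals that are linear in the velocity. The second step is to prolong the differential equation of these integrals, which gives a quadratic identity involving the curvature (Proposition \ref{p.curvature}). We solve this identity for $n=4$ in Section \ref{s.four}. In Section \ref{s.six} we treat $n=6$ in the same way, after a reduction to nearly K\"ahler geometry.

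\begin{notation}
\begin{itemize}
\item[1.] The Euclidean inner product $\la\,,\ra$ is extended complex-bilinearly to $\C^n$. The {\em null cone} is the set of $v\in\C^n$ with $\la v,v\ra=0$. We assume $n\geq4$, so the null cone is irreducible.
\item[2.] The ordinary derivative in the direction $v$ is $\partial_v$, and a prime is the derivative along a curve. For a 1-form $k$ and a torsion-free connection $\nabla$, we write $\nabla k(w,v)=(\nabla_wk)(v)$ and $dk(w,v)=\nabla k(w,v)-\nabla k(v,w)$. The curvature is $R(w,v)=[\nabla_w,\nabla_v]-\nabla_{[w,v]}$.
\item[3.] For imaginary quaternions we put $p\times q=\frac12(pq-qp)$. When a complex structure $J$ is given, $\C v$ is the real span of $v$ and $Jv$.
\end{itemize}
\end{notation}

\section{Circles through one point}\label{s.point}

This section is purely algebraic. Its result will be applied to the Christoffel symbols at each point. Part (1) is due to Timorin \cite{T1}, and we include a short proof.

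\begin{proposition}\label{p.point}
Let $\Gamma:\R^n\to\R^n$ be a homogeneous quadratic map such that $\la\Gamma(v),v\ra=0$ and $|\Gamma(v)|^2$ is divisible by $|v|^2$.
\begin{itemize}
\item[(1)] If $\R^n=\BH$, then $\Gamma(v)=T(v)v$ or $\Gamma(v)=vT(v)$ for a real-linear map $T:\BH\to\im\BH$.
\item[(2)] If $n=5$, then for some $\beta\in\R^n$,
\begin{equation}\label{e.mobius}
\Gamma(v)=|v|^2\beta-\la\beta,v\ra v.
\end{equation}
\item[(3)] If $n=6$, then for some orthogonal complex structure $J$, some linear form $\lambda$ and some $\beta\in\R^n$,
\begin{equation}\label{e.complex}
\Gamma(v)=\lambda(v)Jv+|v|^2\beta-\la\beta,v\ra v.
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
For a null vector $v$, the span of $v$ and $\Gamma(v)$ is totally isotropic.

For (1), identify $\BH\otimes_\R\C$ with the $2\times2$ matrices, so that the norm is the determinant and $\bar v$ is the adjugate of $v$. A linear space of singular $2\times2$ matrices has a common kernel or a common image. Hence $\Gamma(v)\bar v=0$ or $\bar v\Gamma(v)=0$ for each null $v$. By irreducibility, one of these holds on the whole null cone. In the first case $\Gamma(v)\bar v=|v|^2T(v)$ with $T$ linear, so $\Gamma(v)=T(v)v$. The values of $T$ are imaginary because $\Gamma(v)\perp v$. The second case is symmetric.

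For (2) and (3), let $Q\subset\BP^{n-1}$ be the complex quadric of null lines. The class of $\Gamma(v)$ in $v^\perp/\C v$ defines a section $\sigma$ of $T_Q(1)$. It takes null values and is invariant under complex conjugation. If $\sigma=0$, then $\Gamma(v)=\ell(v)v$ on the null cone for some $\ell\in H^0(Q,\sO(1))$. Thus $\Gamma(v)=\ell(v)v+|v|^2\beta$, and $\Gamma(v)\perp v$ gives (\ref{e.mobius}). Assume from now on that $\sigma\neq0$. Note that a totally isotropic subspace $\Lambda\subset\C^n$ satisfies $\Lambda\cap\bar\Lambda=0$.

When $n=5$, the quadric is the Lagrangian Grassmannian of a 4-dimensional symplectic space $E$. If $S$ is the tautological bundle, then $T_Q=\Sym^2S^*$ and the null vectors are the squares. Since ${\rm Pic}(Q)$ is generated by $\sO(1)$, we can write
$$\sigma=f\,s^2,\qquad s\in H^0(S^*(k)),\quad f\in H^0(\sO(1-2k)),$$
where $s$ has no zeros in codimension one and is unique up to a scalar. As $H^0(S^*(k))=0$ for $k<0$, we get $k=0$ and $s\in E^*$. The zero locus of $s$ is then a line on $Q$ invariant under conjugation, which is impossible. This proves (2).

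When $n=6$, we have $\C^6=\wedge^2E$ with $\dim E=4$ and $Q={\rm Gr}(2,E)$. The null vectors of $T_Q=S^*\otimes E/S$ are the decomposable ones. As before,
$$\sigma=f\,s\otimes t,\qquad s\in H^0(S^*(k)),\quad t\in H^0((E/S)(l)),$$
where $s,t$ have no zeros in codimension one, $k,l\geq0$, and $f$ has degree $1-k-l$. A null direction is tangent to exactly one plane from each of the two families of planes on $Q$. For the direction $\sigma$, these planes form the subsheaves $(E/S)(-k)$ and $S^*(-l)$ of $T_Q$ defined by $s$ and $t$. Conjugation exchanges the two families, since two planes of the same family always meet. So it exchanges these subsheaves. Comparing degrees gives $k=l$, hence $k=l=0$.

Thus $s\in E^*$ and $t\in E$. Their zero loci correspond to the isotropic spaces $\wedge^2{\rm Ker}(s)$ and $t\wedge E$. These are conjugate, so they are the eigenspaces of an orthogonal complex structure $J$. The endomorphism $e\mapsto s(e)t$ acts on them by $0$ and $s(t)$. Hence the vector field $s\otimes t$ is a multiple of the one induced by $J$. So $\sigma$ is the class of $\lambda(v)Jv$ for a linear form $\lambda$, which is real because $\sigma$ and $J$ are. The case $\sigma=0$, applied to $\Gamma(v)-\lambda(v)Jv$, gives (\ref{e.complex}).
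\end{proof}

\section{Basic results on circular geometries}\label{s.basic}

Here we fix a normal form, reduce the classification to a local problem, and recall the prolongation of linear first integrals. The divisibility in the next lemma is Timorin's criterion \cite{T1,T4}.

\begin{lemma}\label{l.normal}
A complete family of circles satisfies {\rm (R1)} if and only if its members, parametrized with constant speed, are the solutions of an equation $x''=\Gamma_x(x')$, where $\Gamma_x$ is a homogeneous quadratic map depending smoothly on $x$. In this case each $\Gamma_x$ satisfies the assumptions of Proposition \ref{p.point}.
\end{lemma}

\begin{proof}
Such an equation is the geodesic equation of a torsion-free connection, and the exponential maps give (R1).

Conversely, suppose that $\Psi$ sends the lines through $0$ to the members through $x$, with $d\Psi_0={\rm Id}$. The curvature vector of the member with unit tangent $v$ is the normal component of $d^2\Psi_0(v,v)$. Choose a linear right inverse of the operation that sends a quadratic map to its normal component. It produces quadratic maps $\Gamma_x$, smooth in $x$, such that the solutions of $x''=\Gamma_x(x')$ run along the members. They satisfy $x'''=C_x(x')$ with $C_x$ cubic.

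A regular curve is an arc of a circle if and only if
\begin{equation}\label{e.circle}
|x'|^2\,x'''\wedge x'=3\la x',x''\ra\,x''\wedge x'.
\end{equation}
So for a null vector $v$, either $\la\Gamma(v),v\ra=0$ or $\Gamma(v)\wedge v=0$, and the latter implies the former. Thus $\la\Gamma(v),v\ra=\ell(v)|v|^2$ with $\ell$ linear. Replacing $\Gamma(v)$ by $\Gamma(v)-\ell(v)v$ reparametrizes the solutions with constant speed. Then (\ref{e.circle}) gives $C(v)=-q(v)v$ for a quadratic form $q$. Differentiating $\la x',x''\ra=0$, we get $|\Gamma(v)|^2=q(v)|v|^2$.
\end{proof}

From now on, geodesics are the solutions of this equation. For all the models in the introduction, and for their M\"obius images, $\Gamma_x$ is a rational function of $x$.

\begin{lemma}\label{l.continue}
Suppose that a circular geometry on a connected set $U$ satisfies $q(x)\Gamma_x=P_x$ on a nonempty open subset, where $q$ and $P$ are polynomial in $x$. Then this equality holds on $U$.
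\end{lemma}

\begin{proof}
Let $G$ be the interior of the set where it holds. Let $W$ be a convex normal neighborhood that meets $G$, and let $y\in W$. For $v$ in a nonempty open subset of $T_yU$, the geodesic $\gamma$ with initial velocity $v$ enters $G$. It is real analytic, being a circle with constant speed. So $q(\gamma)\gamma''=P_\gamma(\gamma')$ holds along all of $\gamma$, in particular at $y$. This is polynomial in $v$, so it holds at $y$ for every $v$. Hence $W\subset G$, and $G$ is closed in $U$.
\end{proof}

Consequently, to determine the type of a geometry we may replace $U$ by any nonempty open subset. We will do so freely.

\begin{lemma}\label{l.classical}
If $\Gamma_x$ has the form {\rm (\ref{e.mobius})} at each point of a nonempty open set, then the circular geometry is classical.
\end{lemma}

\begin{proof}
With $v=x'$ we have $x'''\equiv|v|^2(\partial_v\beta-\la\beta,v\ra\beta)$ modulo $v$. By (\ref{e.circle}), the endomorphism $v\mapsto\partial_v\beta-\la\beta,v\ra\beta$ is a scalar. In particular $\partial\beta$ is symmetric, so locally $\beta=-\grad(u)/u$ for a positive function $u$. The Hessian of $u$ is then a scalar at each point. This forces $u=a|x|^2+\la p,x\ra+b$, and (\ref{e.mobius}) is the equation of the geodesics of $u^{-2}|dx|^2$.
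\end{proof}

\begin{definition}
A {\em linear integral} of a torsion-free connection $\nabla$ is a 1-form $k$, possibly with values in a fixed vector space, such that $k(x')$ is constant along geodesics. Equivalently, $\nabla k$ is skew-symmetric.
\end{definition}

The following is the standard prolongation of the Killing equation.

\begin{lemma}\label{l.Killing}
Let $k$ be a linear integral on a connected manifold and let $\mu=\nabla k$.
\begin{itemize}
\item[(1)] We have $(\nabla_v\mu)(u,w)=k(R(u,w)v)$. In particular, if $k$ and $\mu$ vanish at one point, then $k=0$.
\item[(2)] At a point where $k$ vanishes,
$$\mu(R(w,v)w,v)+\mu(w,R(w,v)v)=0\quad\mbox{for all }w,v.$$
\end{itemize}
\end{lemma}

\begin{proof}
The Ricci identity reads
$$(\nabla_u\mu)(w,v)+(\nabla_w\mu)(v,u)=-k(R(u,w)v).$$
Since $\mu=\frac12dk$ is closed, the left side equals $-(\nabla_v\mu)(u,w)$. So $(k,\mu)$ satisfies a linear differential equation along every curve. This proves (1).

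Write $R=R(w,v)$. Differentiating (1) at a zero of $k$ gives
$$(\nabla^2_{w,v}\mu-\nabla^2_{v,w}\mu)(w,v)=\mu(w,Rv)-\mu(v,Rw).$$
By the Ricci identity for $\mu$, the left side is $-\mu(Rw,v)-\mu(w,Rv)$. This proves (2).
\end{proof}

\section{Prolongations and curvature in the complex and quaternionic cases}\label{s.prolong}

In this section, either $\BK=\C$ and $V=\C^m$, or $\BK=V=\BH$. Scalars act on $V$ from the left. For a 1-form $\theta$ on $U\subset V$ with values in $\im\BK$, consider the equation
\begin{equation}\label{e.theta}
x''=-2\theta(x')x'.
\end{equation}
It is the geodesic equation of $\nabla_wv=\partial_wv+\theta(w)v+\theta(v)w$.

\begin{definition}\label{d.F}
We associate to $\theta$ the following 2-forms with values in $\im\BK$:
\begin{align*}
\Omega(w,v)&=d\theta(w,v)+2\,\theta(w)\times\theta(v),\\
F(w,v)&=\tfrac12\Omega(w,v)-\theta(w)\times\theta(v)+\theta(\theta(w)v)-\theta(\theta(v)w).
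\end{align*}
\end{definition}

\begin{lemma}\label{l.integrals}
The solutions of {\rm (\ref{e.theta})} are circles if and only if $\theta$ is a linear integral, that is,
\begin{equation}\label{e.pde}
(\partial_v\theta)(v)=2\theta(\theta(v)v).
\end{equation}
In this case $\xi(v)=v+2\theta(v)x$ is a linear integral. If $\BK=\BH$, so is
$$\zeta(v)=\bar xv-\bar vx+2\bar x\theta(v)x.$$
\end{lemma}

\begin{proof}
Put $v=x'$ and $a=\theta(v)$. Then $x'''=-2a'v-4|a|^2v$. As $a'$ is imaginary, this is parallel to $v$ exactly when $a'=0$. If $a$ is constant and $v'=-2av$, then $(v+2ax)'=0$ and
$$(\bar xv-\bar vx)'=-2\bar xav-2\bar vax=-2(\bar xax)'.\qedhere$$
\end{proof}

\begin{lemma}\label{l.models}
The Hermitian, Hopf and linear models are circular geometries of the form {\rm (\ref{e.theta})}. A Hopf model has $\Omega=0$, and $\theta=T$ at the origin.
\end{lemma}

\begin{proof}
A Hermitian model has $\theta(v)=i\,du(iv)/2u$. For this form, (\ref{e.pde}) says that the Hessian of $u$ vanishes on $(v,iv)$, which is true.

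A curve $x=A^{-1}B$, with $A$ and $B$ affine quaternionic functions of a real parameter, is a M\"obius image of the real line unless it is constant. Differentiating $Ax=B$ twice gives
\begin{equation}\label{e.AB}
x''=-2A^{-1}A'x'.
\end{equation}
So a Hopf model has $\theta=\im(A^{-1}dA)$ with $A=1+T(y)$. This is the pull-back of the Maurer--Cartan form by $A/|A|$, hence $\Omega=0$.

For the linear models, note that the elements of $\sP$ vanishing at $x$ are the functions
\begin{align*}
f_{x,v,a}(y)&=-2\,\overline{(y-x)}\,a\,(y-x)+\overline{(y-x)}\,v-\bar v\,(y-x)\\
&=-2\bar yay+\bar y\xi-\bar\xi y-\zeta,
\end{align*}
where $v\in\BH$, $a\in\im\BH$, $\xi=v+2ax$ and $\zeta=\bar xv-\bar vx+2\bar xax$. The substitution $y=x+s^{-1}$ turns $f_{x,v,a}=0$ into $\im(vs)=a$. So the zero set is a circle when $v\neq0$. By the computation in Lemma \ref{l.integrals}, $f_{x,x',a}$ is constant along a solution of $x''=-2ax'$ with constant $a$. Thus this solution runs along that circle.

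If $L\cap\sN_x=0$, then each $v$ determines a unique $a=\theta(v)$ with $f_{x,v,a}\in L$. It is linear in $v$ and rational in $x$. The relation $a=\theta(x')$ persists along the solution just described, which therefore solves (\ref{e.theta}).
\end{proof}

In the rest of this section we assume (\ref{e.pde}).

\begin{proposition}\label{p.curvature}
Let $w,v$ be tangent vectors at a point, and put $a=\theta(v)$, $e=\theta(w)$ and $Z=\Omega(w,v)$.
\begin{itemize}
\item[(1)] $R(w,v)v=\frac32Zv+|a|^2w-\la a,e\ra v$.
\item[(2)] $F(Zw,v)+F(w,Zv)=0$.
\item[(3)] If $v$ is the velocity of a geodesic and $w$ is $\nabla$-parallel along it, then $Z'=3\theta(Zv)-Z\times a$.
\item[(4)] On a connected open set, $\theta$ is determined by the values of $\theta$ and $\Omega$ at one point.
\end{itemize}
\end{proposition}

\begin{proof}
Computing with constant vector fields, we find
\begin{align*}
R(w,v)v={}&\big(2(\partial_w\theta)(v)-(\partial_v\theta)(w)-\theta(ev+aw)+2ea-ae\big)v\\
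&+\big(2\theta(av)-(\partial_v\theta)(v)-a^2\big)w.
\end{align*}
By (\ref{e.pde}), the second coefficient is $|a|^2$. Polarizing (\ref{e.pde}) gives
$$2\theta(ev+aw)=(\partial_w\theta)(v)+(\partial_v\theta)(w).$$
So the first coefficient is $\frac32d\theta(w,v)+3e\times a-\la a,e\ra$. This proves (1).

For (2), take the given point as the origin and let $\theta_0$ be the value of $\theta$ there. The linear integral $k=\theta-\theta_0\circ\xi$ vanishes at the origin. We have $\nabla\theta=\frac12d\theta$, and $\nabla\xi(w,v)=aw-ev$ at the origin. Hence
\begin{equation}\label{e.kF}
\nabla(\theta-\theta_0\circ\xi)=F\quad\mbox{at the origin.}
\end{equation}
By (1), we also have $R(w,v)w=\frac32Zw-|e|^2v+\la a,e\ra w$. Now (2) follows from Lemma \ref{l.Killing} (2).

For (3), put $m=\nabla\theta(w,v)=\frac12Z-e\times a$. Along the geodesic, $a'=0$ and $e'=-m$. Therefore
$$m'=\tfrac12Z'+\tfrac12Z\times a+|a|^2e-\la a,e\ra a.$$
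On the other hand, (1) and Lemma \ref{l.Killing} (1) give
$$m'=\tfrac32\theta(Zv)+|a|^2e-\la a,e\ra a.$$
Comparing the two proves (3).

Finally, the first derivatives of $\theta$, and hence the components of $R$, are polynomials in $\theta$ and $\mu=\frac12d\theta$. By Lemma \ref{l.Killing} (1), so are the first derivatives of $\mu$. Then (4) follows from the uniqueness theorem for ordinary differential equations.
\end{proof}

Each of the three models can be recognized at a single point.

\begin{proposition}\label{p.recognize}
Consider the values of $\theta$, $\Omega$ and $F$ at one point of $U$.
\begin{itemize}
\item[(1)] If $\BK=\BH$ and $F(w,v)=T_1(\bar wv-\bar vw)$ for a real-linear endomorphism $T_1$ of $\im\BH$, then the geometry is linear.
\item[(2)] If $\BK=\BH$ and $\Omega=0$, then the geometry is Hopf.
\item[(3)] If $\theta$ and $\Omega$ take values in $\R i$, then the geometry is Hermitian.
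\end{itemize}
\end{proposition}

\begin{proof}
Take the point as the origin. There $\zeta=0$ and $\nabla\zeta(w,v)=\bar wv-\bar vw$. In case (1), it follows from (\ref{e.kF}) and Lemma \ref{l.Killing} (1) that
\begin{equation}\label{e.L}
\theta=\theta_0\circ\xi+T_1\circ\zeta.
\end{equation}
The quantities $a,\xi,\zeta$ in the proof of Lemma \ref{l.models} are linear coordinates on $\sP$. The equation $a=\theta_0(\xi)+T_1(\zeta)$ defines a subspace $L$ complementary to $\sN_0$, and (\ref{e.L}) says that our geometry is the one defined by $L$.

Case (2) follows from Lemma \ref{l.models} and Proposition \ref{p.curvature} (4), with $T=\theta_0$.

In case (3), write $\theta=i\ell$ and $\Omega=i\psi$ at the origin. The form
$$F(w,v)-\tfrac12\Omega(w,v)=i\big(\ell(w)\ell(iv)-\ell(v)\ell(iw)\big)$$
is of type $(1,1)$ for left multiplication by $i$. By Proposition \ref{p.curvature} (2), either $\psi=0$ or $F$ is of type $(1,1)$. In both cases $\psi$ is of type $(1,1)$. Now consider a Hermitian model with $u(0)=1$ and Hessian $H$. At the origin it has $\ell(v)=\frac12du(iv)$ and
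$$\psi(w,v)=H(w,iv)-\tfrac12\big(du(w)du(iv)-du(v)du(iw)\big).$$
Every linear form $\ell$ and every real $(1,1)$-form $\psi$ arise in this way. We conclude by Proposition \ref{p.curvature} (4).
\end{proof}

\begin{remark}\label{r.moduli}
The proof shows that $L$ is recovered from $\theta$ and $F$ at one point. So the linear models are in bijection with an open subset of the 21-dimensional Grassmannian ${\rm Gr}(7,\sP)$. The M\"obius group has dimension 15, which leaves at least six moduli.

The other types, with all their M\"obius images, depend on at most 15 parameters. There are 5 for the classical type. There are at most $8+15-9$ for the Hermitian type, because the 9-dimensional group of complex similarities permutes the models. A Hopf geometry is determined by a real 5-dimensional subspace of $\BH^2$, which gives at most 15. Hence a general linear geometry is of none of these types.

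The space $\sP$ is that of skew-Hermitian forms on $\BH^2$, a real form of $\Sym^2\C^4$. This reflects the known correspondence between circles in $S^4$ and real quadrics in twistor space (see \cite{SV}). In these terms, the annihilator of $L$ is a net of quadric surfaces.
\end{remark}

\section{Proof of Theorem \ref{t.four}}\label{s.four}

The two alternatives in Proposition \ref{p.point} (1) define closed subsets covering $U$, and the reflection $x\mapsto\bar x$ exchanges them. So we may assume that the geometry is given by (\ref{e.theta}) with $\BK=\BH$. Put
$$\rho(w,v)=\bar wv-\bar vw,\qquad\omega(w,v)=w\bar v-v\bar w.$$
The six real components of $\rho$ and $\omega$ form a basis of the 2-forms on $\BH$.

\begin{proposition}\label{p.split}
If the geometry is not linear, then on a nonempty open set
$$\Omega=\kappa\,\omega+\psi\,b$$
for a real function $\kappa$, a real 2-form $\psi$ and a function $b$ with values in the unit sphere of $\im\BH$, all smooth.
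\end{proposition}

\begin{proof}
Write $F=T_1\circ\rho+T_2\circ\omega$ with endomorphisms $T_1,T_2$ of $\im\BH$. By Proposition \ref{p.recognize} (1), $T_2\neq0$. For $z\in\im\BH$,
$$\rho(zw,v)+\rho(w,zv)=0,\qquad\omega(zw,v)+\omega(w,zv)=2z\times\omega(w,v).$$
So Proposition \ref{p.curvature} (2) becomes $T_2(\Omega(w,v)\times\omega(w,v))=0$. Normalizing a nonzero row of $T_2$, we obtain locally a smooth unit vector $b$ such that
$$\la b,\Omega(w,v)\times\omega(w,v)\ra=0.$$
Take components in an orthonormal basis whose first vector is $b$. The quadratic form $\Omega_2\omega_3-\Omega_3\omega_2$ on $\wedge^2\BH$ vanishes on decomposable bivectors, so it is a multiple of the Pl\"ucker form. Its rank is at most four, whereas the Pl\"ucker form has rank six. Hence it is zero. Since $\omega_2$ and $\omega_3$ are linearly independent, $(\Omega_2,\Omega_3)=\kappa(\omega_2,\omega_3)$ for some $\kappa$.
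\end{proof}

\begin{proposition}\label{p.nonzero}
In Proposition \ref{p.split}, $\Gamma$ has the form {\rm (\ref{e.mobius})} at each point where $\kappa\neq0$.
\end{proposition}

\begin{proof}
For $v\in\BH$ and $z\in\im\BH$, define
$$K_vz=z\times\theta(v)-\theta(zv).$$
Let $v$ be the velocity of a geodesic, let $a=\theta(v)$, and let $w=(s+z)v$ be parallel along it, with $s$ real and $z$ imaginary. From $v'=-2av$ and $w'=-aw-\theta(w)v$, we get
$$s'+z'=2za-az-\theta(zv),\qquad\mbox{so}\qquad z'=3z\times a-\theta(zv).$$
We substitute $Z=2\kappa|v|^2z+\psi(w,v)b$ in Proposition \ref{p.curvature} (3). The result is
$$8\kappa|v|^2K_vz\equiv\psi(zv,v)\big(3\theta(bv)-b\times\theta(v)-\partial_vb\big)\quad\mbox{modulo }\R z+\R b.$$
At our point, this holds for all $v$ and $z$. The last factor is linear in $v$ and $|v|^2$ is irreducible. Therefore
\begin{equation}\label{e.Kb}
\la K_vz,z\times b\ra=0\quad\mbox{for all }v,
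\end{equation}
unless the quadratic form $v\mapsto\psi(zv,v)$ is a nonzero multiple of $|v|^2$.

The vectors $z$ for which this form lies in $\R|v|^2$ make up a linear subspace. If it is proper, choose a plane $\Pi\subset\im\BH$ not contained in it. Otherwise choose a plane $\Pi$ on which the form is zero. In either case, all but finitely many unit vectors $z\in\Pi$ satisfy (\ref{e.Kb}) and $z\times b\neq0$.

For a unit vector $z$, the definition gives $K_{zv}z\equiv-z\times K_vz$ modulo $z$. So the image of $v\mapsto K_vz$ in the plane $\im\BH/\R z$ is invariant under rotation through a right angle. By (\ref{e.Kb}) it is a proper subspace, hence zero. Thus almost every vector of $\Pi$ is an eigenvector of $K_v$, and $K_v$ acts on $\Pi$ as a real scalar $-r(v)$.

Put $\Theta=r+\theta$. For a unit vector $z\in\Pi$, we have shown that $\Theta(zv)-z\Theta(v)$ is real. Replacing $v$ by $zv$ multiplies this expression by $-z$, so it must be zero. Since $\Pi$ generates $\BH$, we get $\Theta(v)=vp$ for some $p\in\BH$. Then $\theta(v)v\equiv vpv\equiv-|v|^2\bar p$ modulo $\R v$, which gives (\ref{e.mobius}).
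\end{proof}

\begin{proposition}\label{p.zero}
Suppose that $\Omega=\psi\,i$ at some point, where $\psi$ is a nonzero real 2-form. Then there is $p\in\BH$ such that $\theta(v)-\im(vp)\in\R i$ for all $v$ at that point.
\end{proposition}

\begin{proof}
By Proposition \ref{p.curvature} (2), we have $F(iw,iv)=F(w,v)$. Let $e$ run over an orthonormal basis of $\BH$. Replacing each $e$ by $ie$ changes the sign of $\sum F(e,je)$ and of $\sum F(e,ke)$. These sums do not depend on the basis, so they vanish.

Write
$$\theta(v)=\la v,iq_1\ra i+\la v,jq_2\ra j+\la v,kq_3\ra k$$
with $q_1,q_2,q_3\in\BH$. We compute the $j$-component of $\sum F(e,je)$ from Definition \ref{d.F}. The term $\frac12\Omega$ contributes nothing. The cross product term contributes $-2\la q_1,q_3\ra$. Each of the last two terms contributes $\la q_1,q_2\ra+\la q_2,q_3\ra-|q_2|^2$. Therefore
$$\la q_2-q_1,q_2-q_3\ra=0.$$
In the same way, the $k$-component of $\sum F(e,ke)$ gives $\la q_3-q_1,q_3-q_2\ra=0$. The sum of these two equations is $|q_2-q_3|^2=0$. So $p=\bar q_2$ has the required property.
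\end{proof}

\begin{proof}[Proof of Theorem \ref{t.four}]
Assume that the geometry is not linear and apply Proposition \ref{p.split}. If $\kappa$ is not identically zero, the geometry is classical by Proposition \ref{p.nonzero} and Lemma \ref{l.classical}. Suppose that $\kappa=0$, and take a point of the open set as the origin. If $\psi=0$ there, the geometry is Hopf by Proposition \ref{p.recognize} (2). Otherwise, choose the basis $i,j,k$ so that $b=i$ at the origin, and let $p$ be as in Proposition \ref{p.zero}. We will remove the term $\im(vp)$ by a M\"obius transformation.

Consider the principal ${\rm Sp}(1)$-bundle $(\BH^2\setminus0)/\R_{>0}\to\BH\cup\{\infty\}$ given by $(A,B)\mapsto A^{-1}B$. The equation $\im(A^{-1}dA)=\theta$ defines a connection over $U$. Up to sign, its curvature along the section $A=1$ is $\Omega$. A geodesic $x(t)$ with $\theta(x')=a$ has the horizontal lift $X=(e^{ta},e^{ta}x)$. It satisfies $X''=-|a|^2X$, so it lies in a real plane of $\BH^2$.

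The map $(A,B)\mapsto(A-Bp,B)$ is a bundle automorphism that preserves real planes. It covers the M\"obius transformation $x\mapsto(1-xp)^{-1}x$. By (\ref{e.AB}), the transformed geometry is given by (\ref{e.theta}), with the 1-form of the transformed connection. The automorphism fixes the fiber over the origin pointwise, and its differential on the base is the identity there. So $\Omega$ is unchanged at the origin. The horizontal vector $(\theta(v),v)$ at $(1,0)$ goes to $(\theta(v)-vp,v)$, so $\theta(v)$ is replaced by $\theta(v)-\im(vp)$. Now $\theta$ and $\Omega$ both take values in $\R i$ at the origin, and the geometry is Hermitian by Proposition \ref{p.recognize} (3).
\end{proof}

\section{Proof of Theorem \ref{t.six}}\label{s.six}

For $n=5$, the theorem follows from Proposition \ref{p.point} (2) and Lemma \ref{l.classical}. In this section $n=6$. We first check the two new models.

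\begin{lemma}\label{l.models6}
The curves in Definition \ref{d.six} are circles.
\end{lemma}

\begin{proof}
Put $v=x'$. For a constant $l$, the solutions of $D_vv=l\,x\times v$ on $S^6$ satisfy $D_vD_vv=-l^2v$, so they are circles. The vector $x\times v+lx$ is constant along them. Hence they preserve the relation $\la p,x\times v+lx\ra=sl$. Solving it for $l$ gives the equation in Definition \ref{d.six} (1).

In the exceptional geometry, $w=(z_2',z_3')/\bar z_1$ is constant and $z_1''=-|w|^2z_1$. It follows that $|z'|^2=|z_1'|^2+|w|^2|z_1|^2$ is constant and $z'''=-|w|^2z'$.
\end{proof}

Now take any circular geometry on $U\subset\R^6$. The data $\lambda,J,\beta$ in (\ref{e.complex}) can be chosen as semialgebraic functions of $\Gamma_x$. Such functions are smooth on the strata of a finite stratification, and $x\mapsto\Gamma_x$ sends some nonempty open set into one stratum. So we may assume that $\lambda,J,\beta$ are smooth. By Lemma \ref{l.classical}, we may also assume that $\lambda$ vanishes nowhere.

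A conformal change of the metric preserves the shape of (\ref{e.complex}) and changes only $\beta$. Let $D$ be the Levi-Civita connection of a flat or round metric in the conformal class. Our circles, with constant speed in that metric, satisfy $D_vv=\Gamma(v)$, and $D_vD_vv$ is parallel to $v$. Differentiating (\ref{e.complex}), we can write the last condition as
\begin{equation}\label{e.six}
\big(\lambda(v)'-2\lambda(v)\la\beta,v\ra\big)Jv+\lambda(v)(D_vJ)v+|v|^2M(v)\in\R v,
\end{equation}
where
$$M(v)=D_v\beta-\la\beta,v\ra\beta+\lambda(v)J\beta.$$

We will use an elementary fact from linear algebra.

\begin{lemma}\label{l.scalar}
Let $H\subset\C^3$ be a real subspace of codimension at most one. A real-linear map $M:H\to\C^3$ with $M(v)\in\C v$ for all $v$ is multiplication by a complex number.
\end{lemma}

\begin{proof}
Write $M(v)=c(v)v$. If $v,w$ are independent over $\C$, then $c(v)=c(v+w)=c(w)$. Given any two nonzero vectors of $H$, some third vector is independent of each of them.
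\end{proof}

\begin{proposition}\label{p.NK}
After shrinking $U$ and applying a M\"obius transformation, $J$ is either the standard complex structure of the flat space $\C^3$, or the structure $Jv=x\times v$ of the round sphere $S^6$. In the corresponding metric,
\begin{equation}\label{e.beta}
D_v\beta=\la\beta,v\ra\beta-\lambda(v)J\beta+(c_1+c_2J)v
\end{equation}
for some real functions $c_1,c_2$.
\end{proposition}

\begin{proof}
Use (\ref{e.six}) in the Euclidean metric. For $v\in{\rm Ker}(\lambda)$ it gives $M(v)\in\C v$. By Lemma \ref{l.scalar}, $M(v)=cv-\lambda(v)\gamma$ for a complex number $c$ and a vector $\gamma$. Then (\ref{e.six}) gives
$$(D_vJ)v\equiv|v|^2\gamma\quad\mbox{modulo }\C v.$$
The left side is orthogonal to $\C v$, so this is the identity defining the class $\mathcal W_1\oplus\mathcal W_4$ of Gray and Hervella \cite{GH}. We recall three known results.
\begin{itemize}
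\item[(a)] A 6-dimensional almost Hermitian manifold of class $\mathcal W_1\oplus\mathcal W_4$ is locally conformal to a nearly K\"ahler manifold, that is, one with $(D_vJ)v=0$ (\cite{Bu}, see also \cite{CI}).
\item[(b)] A conformally flat K\"ahler manifold of real dimension at least six is flat \cite{YM}.
\item[(c)] A 6-dimensional nearly K\"ahler manifold that is not K\"ahler is Einstein with positive scalar curvature \cite{Gr}. After scaling, $J$ is induced by a parallel $G_2$-structure on the metric cone \cite{Ba}.
\end{itemize}
In case (c), our metric is Einstein and conformally flat, hence round. Its cone is flat, so the $G_2$-structure is constant. Thus $U$, with its conformal structure and $J$, is locally isomorphic to $\C^3$ or $S^6$. The isomorphism is a M\"obius transformation by Liouville's theorem. In the new metric $(D_vJ)v=0$, so (\ref{e.beta}) follows from (\ref{e.six}) and Lemma \ref{l.scalar}.
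\end{proof}

\begin{proposition}\label{p.flat}
In the case of $\C^3$, the geometry is Hermitian or exceptional.
\end{proposition}

\begin{proof}
If $\beta\equiv0$, the geometry has the form (\ref{e.theta}) with $\BK=\C$. It is Hermitian by Proposition \ref{p.recognize} (3). So assume that $\beta$ vanishes nowhere.

Put $\tau=\la\beta,\cdot\ra-i\lambda$ and $c=c_1+ic_2$. Then (\ref{e.beta}) reads $d\beta=\tau\beta+c\,dz$, and its exterior derivative is
$$d\tau\,\beta+(dc-c\tau)\wedge dz=0.$$
The two complex components orthogonal to $\beta$ give $dc=c\tau$, and then $d\tau=0$. Locally $\tau=dm/m$ with $m=e^{i\phi}/u$ and $u>0$. It follows that $c=c_0m$ and $\beta=m(c_0z+p)$ with constants $c_0\in\C$ and $p\in\C^3$. The real and imaginary parts of $\tau$ give
$$-du=\la e^{i\phi}(c_0z+p),dz\ra,\qquad\lambda=-d\phi.$$

Suppose that $c_0\neq0$. Translating and rescaling $m$, we may take $c_0=1$ and $p=0$. Then the form $\cos\phi\,\la z,dz\ra+\sin\phi\,\la iz,dz\ra$ is closed. On $(\C z)^\perp$ its differential is $2\sin\phi$ times the K\"ahler form. So $\sin\phi=0$ and $\lambda=0$, a contradiction.

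Hence $c=0$. After a unitary change of coordinates and a rescaling of $m$, we may take $p=(1,0,0)$. Put $\nu=e^{i\phi}p$, so that $\grad(u)=-\nu$ and $\beta=\nu/u$. Both $u$ and $\phi$ depend only on $z_1$. Since $|\grad(u)|=1$, we have $\partial_\nu\phi=0$. Write $v_\nu=\la v,\nu\ra$ and $v_\perp=\la v,i\nu\ra$. Then $d\phi(v)=\kappa v_\perp$ for a nowhere vanishing function $\kappa$, and $d(d\phi)=0$ gives $\partial_\nu\kappa=-\kappa^2$. Therefore
\begin{align*}
(\partial_v\lambda)(v)&=2\kappa^2v_\nu v_\perp-(\partial_{i\nu}\kappa)v_\perp^2,\\
\lambda(\Gamma(v))&=(\kappa^2+\kappa/u)v_\nu v_\perp.
\end{align*}
Their sum is $\lambda(v)'$. As $M=0$, it equals $2\lambda(v)\la\beta,v\ra=-2(\kappa/u)v_\nu v_\perp$ by (\ref{e.six}). Thus $\kappa=-1/u$, and this implies $d(z_1+ue^{i\phi})=0$. After a translation, $z_1=-ue^{i\phi}$. Then $\beta=-p/\bar z_1$ and $\lambda(v)=-\im(v_1/z_1)$, so
$$\Gamma(v)=(\bar v_1v-|v|^2p)/\bar z_1.$$
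This is the exceptional geometry.
\end{proof}

We turn to $S^6$. Let $N(w,v)=(D_wJ)v$, which is the tangential part of $w\times v$. It is skew-symmetric, orthogonal to $\C w+\C v$, and satisfies $N(Jw,v)=-JN(w,v)$. For $w\neq0$, the map $N(w,\cdot)$ vanishes on $\C w$ and is an automorphism of $(\C w)^\perp$.

\begin{lemma}\label{l.beta}
In the case of $S^6$, we have $\beta=0$.
\end{lemma}

\begin{proof}
Suppose that $\beta\neq0$ at some point. Differentiate (\ref{e.beta}) and use
$$D^2_{w,v}\beta-D^2_{v,w}\beta=\la v,\beta\ra w-\la w,\beta\ra v.$$
We obtain a complex-valued real-linear form $\sigma$ such that
$$\sigma(w)v-\sigma(v)w+\lambda(w)N(v,\beta)-\lambda(v)N(w,\beta)+2c_2N(w,v)\in\C\beta.$$
Fix a nonzero $w\perp\C\beta$ and take the component orthogonal to $\C w+\C\beta$. For $v\in\C\beta$, it gives $2c_2v=\lambda(v)\beta$. So $c_2=0$ and $\lambda$ vanishes on $\C\beta$. For $v=Jw$, it gives
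$$\lambda(w)JN(w,\beta)+\lambda(Jw)N(w,\beta)=0,$$
so $\lambda(w)=0$. Hence $\lambda=0$ at this point, a contradiction.
\end{proof}

\begin{proposition}\label{p.round}
In the case of $S^6$, the geometry is octonionic.
\end{proposition}

\begin{proof}
By Lemma \ref{l.beta}, the circles are the geodesics of
$$\nabla_wv=D_wv-\tfrac12\big(\lambda(w)Jv+\lambda(v)Jw\big).$$
By (\ref{e.six}), $\lambda$ is a linear integral. Put $\psi=\nabla\lambda=\frac12d\lambda$. As in Lemma \ref{l.models6}, the $\R^7$-valued form $\alpha(v)=x\times v+\lambda(v)x$ is also a linear integral, and
$$\nabla\alpha(w,v)=w\times v+\tfrac12\big(\lambda(v)w-\lambda(w)v\big)+\psi(w,v)x.$$
Fix $o\in U$, and let $\lambda_o$ be the value of $\lambda$ at $o$. The linear integrals
$$k_1=\la o,\alpha\ra-\lambda,\qquad k_2=\lambda+\lambda_o(o\times\alpha)$$
vanish at $o$. At this point, $\nabla k_1(w,v)=\la Jw,v\ra$ and $\nabla k_2=G$, where
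$$G(w,v)=\psi(w,v)+\lambda(JN(w,v))+\tfrac12\big(\lambda(v)\lambda(Jw)-\lambda(w)\lambda(Jv)\big).$$

The curvature of $\nabla$ is computed as in Proposition \ref{p.curvature} (1), with $\theta=-\frac12\lambda J$. The curvature of $D$ and the derivative of $J$ add terms, and the result is
$$R(w,v)v=-\tfrac32\big(\psi(w,v)Jv+\lambda(v)N(w,v)\big)+h(v,v)w-h(v,w)v,$$
where $h=\la\,,\ra+\frac14\lambda\otimes\lambda$. Put $E(w,v)=G(Jw,v)+G(w,Jv)$. Lemma \ref{l.Killing} (2), applied to $k_2$, gives at $o$
\begin{equation}\label{e.G}
\psi(w,v)E(w,v)+\lambda(w)G(N(w,v),v)+\lambda(v)G(w,N(w,v))=0.
\end{equation}

We claim that $E=0$. Otherwise $E$, being of type $(2,0)+(0,2)$, has rank four. So it does not vanish on the hyperplane ${\rm Ker}(\lambda)$. Then $\psi$ vanishes there by (\ref{e.G}), and $\psi=\lambda\wedge\eta$ for some linear form $\eta$. Choose $w\neq0$ with $\lambda(w)=\lambda(Jw)=\eta(w)=0$. By (\ref{e.G}), $G(w,\cdot)$ vanishes on $(\C w)^\perp$. But $G(w,v)=\lambda(JN(w,v))$ for this $w$. Hence $\lambda$ vanishes on $(\C w)^\perp$ as well as on $\C w$, a contradiction.

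By the claim, $G(w,v)=\la Sw,v\ra$ for a skew-symmetric endomorphism $S$ commuting with $J$. For $w\in{\rm Ker}(\lambda)$, equation (\ref{e.G}) gives $Sw\in\C w$. The complex span of ${\rm Ker}(\lambda)$ is the whole tangent space, so $S=tJ$ for some $t\in\R$ by Lemma \ref{l.scalar}.

Now $k_2-tk_1$ and its covariant derivative vanish at $o$. By Lemma \ref{l.Killing} (1), $k_2=tk_1$ on $U$. This is a relation $\la p,\alpha\ra=s\lambda$ with constant $p\in\R^7$ and $s\in\R$ satisfying $s-\la p,o\ra=1$. Solving it for $\lambda$ gives Definition \ref{d.six} (1).
\end{proof}

Propositions \ref{p.NK}, \ref{p.flat} and \ref{p.round}, together with Lemma \ref{l.continue}, complete the proof of Theorem \ref{t.six}.

\begin{remark}
Where $\lambda\neq0$, the geometry determines $J$ up to sign, as the proof of Proposition \ref{p.point} (3) shows. For an octonionic geometry with $p\neq0$, this structure is not integrable. For the exceptional geometry it is integrable, but $\beta\neq0$ in the flat K\"ahler metric, which is unique in its conformal class up to a constant factor. So the two types of Definition \ref{d.six} are distinct, and neither is classical or Hermitian.
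\end{remark}

\end{document}
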